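\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\Op}{\mathcal{L}_{\eps,\alpha}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Norm}[1]{\lVert#1\rVert}

\title[A short proof of an effective Hamiltonian estimate]{A short proof of the effective Hamiltonian estimate for spreading and oscillating potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duch\^ene and Raymond compared the eigenvalues of a Schr\"odinger operator with a spreading and oscillating potential to those of a non-oscillating effective operator. We give a short proof of their theorem. The multiscale construction of a phase is replaced by one linear convolution equation, solved by a Neumann series. The proof needs fewer derivatives and no decay, and it gives a smaller error for negative spreading exponents.
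\end{abstract}

\maketitle
\tableofcontents

\section{The problem}

\subsection{Context and motivation}
This note is concerned with the bottom of the spectrum of
\[
\Op:=D_x^2+q(\eps^\alpha x,x/\eps)\quad\text{on }L^2(\R),\qquad D_x=-i\partial_x,
\]
where $\eps\in(0,1]$, $\alpha>-1$, and $q$ is a real function on $\R\times\T$, $\T=\R/\Z$, with mean zero in its second variable. Although the potential averages out, at low energy it acts like a well of depth $\eps^2$. Duch\^ene and Raymond made this precise in their main theorem \cite[Theorem~1.4]{DR}, which compares the eigenvalues of $\Op$ with those of an explicit effective operator, uniformly in their index. From it they derive the spectral asymptotics in the weak coupling, critical and semiclassical regimes. Our purpose is to give a simpler proof of that theorem. Their further results on eigenfunctions are not revisited.

\subsection{Results}
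Write $\overline F(X)=\int_\T F(X,y)\,\dx y$. Let $Q$ solve $\partial_y^2Q=q$ with $\overline Q=0$, and put
\[
V_0=-\overline{(\partial_yQ)^2},\qquad V_1=2\,\overline{\partial_XQ\,\partial_yQ}.
\]
The effective operator is
\[
\Op^\eff:=D_x^2+\eps^2V_0(\eps^\alpha x)+\eps^{3+\alpha}V_1(\eps^\alpha x).
\]

\begin{notation}
The symbol $\Norm{\cdot}$ stands for the $L^\infty$ norm, and all $\OO$-terms are measured in this norm. As in \cite{DR}, $W^{k,\infty}(\R\times\T)$ is the space of functions $F$ with $\partial_X^jF\in L^\infty(\R\times\T)$ for $0\le j\le k$; no regularity in $y$ is required. We use representatives for which every $F(\cdot,y)$ is of class $C^{k-1,1}$, with uniform bounds.
\end{notation}

\begin{notation}
For a real $U\in L^\infty(\R)$ and $n\ge1$, set
\[
\mu_n(U)=\inf_{\substack{\mathcal F\subset H^1(\R)\\ \dim\mathcal F=n}}\ \sup_{f\in\mathcal F\setminus\{0\}}\frac{\int |f'|^2+U|f|^2}{\int|f|^2}.
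\]
Let $\lambda_{n,\eps,\alpha}$ and $\lambda^\eff_{n,\eps,\alpha}$ be the values of $\mu_n$ at the potentials of $\Op$ and $\Op^\eff$.
\end{notation}

When the essential spectrum of $D_x^2+U$ is $[0,\infty)$, the min-max principle \cite[Section~XIII.1]{RS} says that $\mu_n(U)$ is the $n$-th negative eigenvalue if there are at least $n$ of them, and is $0$ otherwise. This is the setting and the convention of \cite{DR} (see also Appendix~\ref{sec.ess}).

\begin{theorem}\label{th.main}
Let $k\ge2$ and let $q\in W^{k,\infty}(\R\times\T)$ be real, with $\overline q=0$. There is a constant $C$, depending only on $k$ and $\Norm{q}_{W^{k,\infty}}$, such that for all $\alpha>-1$, $\eps\in(0,1]$ and $n\ge1$,
\begin{equation}\label{eq.main}
|\lambda_{n,\eps,\alpha}-\lambda^\eff_{n,\eps,\alpha}|\le C\big(\eps^4+\eps^{4+2\alpha}+\eps^{k(1+\alpha)}\big).
\end{equation}
In particular, if $q\in W^{4,\infty}(\R\times\T)$, then
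\begin{equation}\label{eq.DR}
|\lambda_{n,\eps,\alpha}-\lambda^\eff_{n,\eps,\alpha}|\le C\eps^{\min\{4,4(1+\alpha)\}}.
\end{equation}
\end{theorem}

\begin{remark}
The theorem of Duch\^ene and Raymond is \eqref{eq.DR} under the stronger hypotheses that $q\in W^{5,\infty}$, that $(1+|X|)V_0'$ and $(1+|X|)V_1'$ are bounded, and that the effective potential vanishes at infinity. For such $q$ and $-1<\alpha<0$, the choice $k=5$ in \eqref{eq.main} improves their exponent $4(1+\alpha)$ to $\min\{4+2\alpha,5(1+\alpha)\}$.
\end{remark}

\subsection{Related results in the literature}

\subsubsection{The original proof}
In \cite{DR}, the operator is conjugated by a factor $e^{\phi}$ and a change of variable, and the min-max principle is then applied. The phase $\phi$ has to solve a Riccati equation approximately. It is assembled from six correctors, taken from a doubly indexed hierarchy of cell problems, and the residual is then estimated. The authors observe in \cite[Remark~2.4]{DR} that the change of variable can be omitted when only eigenvalues are at issue. That variant, the simplest proof known to us, still requires the whole construction of $\phi$. We keep their plan of multiplying by a positive function and applying the min-max principle. What we remove is the Riccati equation and its hierarchy.

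\subsubsection{Effective potential}
For $\alpha=0$, the term $V_0$ goes back to Borisov and Gadyl'shin \cite{BG} and to Duch\^ene, Vuki\'cevi\'c and Weinstein \cite{DVW14}. The correction $V_1$ is due to Drouot \cite{Dr}. Our computation of both is an instance of the usual expansion of a Fourier multiplier on a modulated wave, which also underlies \cite{Dr}.

\subsubsection{Ground state representation}
Positive multipliers were applied to oscillating potentials by Combescure and Ginibre \cite{CG}, Raikov \cite{Ra} and Read \cite{Re}. Comparing Rayleigh quotients through the ratio $\sup u/\inf u$ of the multiplier, as in Lemma~\ref{lem.conj}, is a classical device; see Kirsch and Simon \cite{KS}, Holley and Stroock \cite{HS}, and Frank, Simon and Weidl \cite{FSW}.

\subsubsection{Frequency cutoffs}
Eliminating high frequencies by a contraction is the idea of the Lyapunov--Schmidt reduction in \cite{DVW15}, where it is applied to each eigenfunction. Here it is done once, at zero energy, and serves for all $n$. Truncated Green functions are also combined with exponential multipliers in the construction of Anderson Hamiltonians; see for instance \cite{MZ}.

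\subsection{Strategy and outline}
After rescaling, the potential $U$ is small and oscillates with period one. Let $\rho$ be a low-pass filter, and let $K$ be the Green function of $\dx^2/\dx y^2$ with its low frequencies removed. The solution of
\[
u=1+K*(Uu)
\]
is close to $1$ and satisfies $U-u''/u=\rho*(Uu)/u$ exactly. Multiplication by $u$ therefore trades $U$ for a potential close to $\rho*\big(U+U\,(K*U)\big)$. This is done in Section~\ref{sec.normal}, which uses neither periodicity nor smoothness. In Section~\ref{sec.eigenvalues}, Taylor's formula identifies this expression with the effective potential, and Theorem~\ref{th.main} follows.

\section{The normal form}\label{sec.normal}

\subsection{Construction of the multiplier}
Our Fourier transform is $\widehat A(\xi)=\int e^{-it\xi}A(t)\,\dx t$. Fix an even real Schwartz function $\rho$ such that $\widehat\rho$ is supported in $(-1,1)$ and equals $1$ near $0$. Put
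\[
K(t)=\int_{|t|}^\infty(|t|-s)\rho(s)\,\dx s .
\]
Both $K$ and $K'$ decay rapidly, $K''=-\rho$ away from $0$, and $K'$ jumps by $\int\rho=1$ at $0$. Hence
\begin{equation}\label{eq.K}
(K*f)''=f-\rho*f\quad\text{for }f\in L^\infty(\R),\qquad \widehat K(\xi)=-\xi^{-2}\quad\text{for }|\xi|\ge1 .
\end{equation}

\begin{lemma}\label{lem.u}
Let $U$ be real with $\Norm{K}_{L^1}\Norm U\le\frac13$. There is a real $u\in W^{2,\infty}(\R)$, with $\frac12\le u\le\frac32$, such that
\[
u=1+K*U+\OO(\Norm U^2)\qquad\text{and}\qquad U-\frac{u''}{u}=\frac{\rho*(Uu)}{u}.
\]
\end{lemma}

\begin{proof}
The operator $Tf=K*(Uf)$ has norm at most $\Norm K_{L^1}\Norm U\le\frac13$ on $L^\infty(\R)$. So $u=\sum_{j\ge0}T^j1$ has the stated bounds and expansion, and $u=1+K*(Uu)$. It follows that $u'=K'*(Uu)$ and, by \eqref{eq.K}, that $u''=Uu-\rho*(Uu)$.
\end{proof}

\subsection{The conjugation}
The definition of $\mu_n$, together with $\mu_n(0)=0$, gives
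\begin{equation}\label{eq.lip}
|\mu_n(U)-\mu_n(W)|\le\Norm{U-W},\qquad|\mu_n(W)|\le\Norm W .
\end{equation}
A much better bound holds when $U-W=u''/u$ with $u$ nearly constant.

\begin{lemma}\label{lem.conj}
Let $U\in L^\infty(\R)$ and $u\in W^{2,\infty}(\R)$ be real, with $\inf u>0$. Put $W=U-u''/u$ and $\kappa=(\sup u/\inf u)^2$. Then, for all $n\ge1$,
\[
|\mu_n(U)-\mu_n(W)|\le2(\kappa-1)\Norm W .
\]
\end{lemma}

\begin{proof}
Let $M=\Norm W$. The map $f\mapsto uf$ is an automorphism of $H^1(\R)$. Integrating the identity $|(uf)'|^2+uu''|f|^2=u^2|f'|^2+(uu'|f|^2)'$, we get
\[
\frac{\int|(uf)'|^2+(U+M)|uf|^2}{\int|uf|^2}
=\frac{\int u^2\big(|f'|^2+(W+M)|f|^2\big)}{\int u^2|f|^2}.
\]
The integrands on the right are non-negative, so deleting the weight $u^2$ changes the quotient by a factor between $\kappa^{-1}$ and $\kappa$. Therefore
\[
\kappa^{-1}(\mu_n(W)+M)\le\mu_n(U)+M\le\kappa(\mu_n(W)+M).
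\]
Since $0\le\mu_n(W)+M\le2M$ and $1-\kappa^{-1}\le\kappa-1$, the claim follows.
\end{proof}

\section{Asymptotic analysis of the eigenvalues}\label{sec.eigenvalues}

From now on $q$ is as in Theorem~\ref{th.main}, and constants depend only on $k$ and $\Norm q_{W^{k,\infty}}$. We set
\[
\delta=\eps^{1+\alpha}\in(0,1],\qquad F^\delta(y)=F(\delta y,y),\qquad V(y)=V_0(\delta y)+\delta V_1(\delta y).
\]

\subsection{The effective potential}

\begin{lemma}\label{lem.eff}
We have $\rho*q^\delta=\OO(\delta^k)$ and $\rho*\big(q^\delta\,(K*q^\delta)\big)=V+\OO(\delta^2)$.
\end{lemma}

\begin{proof}
Let $A$ be $\rho$ or $K$, and let $F\in W^{\ell,\infty}(\R\times\T)$ with $1\le\ell\le k$. In
\[
(A*F^\delta)(y)=\int_\R A(t)\,F(\delta y-\delta t,\,y-t)\,\dx t,
\]
apply Taylor's formula to the first argument of $F$, at the point $\delta y$. Since $(-it)^jA(t)$ has Fourier transform $\widehat A^{(j)}$, this gives
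\begin{equation}\label{eq.taylor}
A*F^\delta=\sum_{j<\ell}\frac{\delta^j}{j!}\Big(\widehat A^{(j)}(D_y)\,D_X^jF\Big)^\delta+\OO\big(\delta^\ell\Norm{\partial_X^\ell F}\big).
\end{equation}
Here $\widehat A^{(j)}(D_y)$ is convolution in $y$ with $(-it)^jA(t)$. It sends bounded periodic functions to continuous ones, and multiplies the Fourier mode $e^{i\xi y}$, $\xi\in2\pi\Z$, by $\widehat A^{(j)}(\xi)$.

Take first $A=\rho$. Near $0$ we have $\widehat\rho=1$, and near the other points of $2\pi\Z$ we have $\widehat\rho=0$. Thus only the mean survives in \eqref{eq.taylor}:
\begin{equation}\label{eq.mean}
\rho*F^\delta=\overline F(\delta\,\cdot)+\OO\big(\delta^\ell\Norm{\partial_X^\ell F}\big).
\end{equation}
With $F=q$ and $\ell=k$, this is the first assertion.

Take next $A=K$, $F=q$ and $\ell=2$. As $q$ has no zero mode, we may use $\widehat K(\xi)=-\xi^{-2}$ and $\widehat K'(\xi)=2\xi^{-3}$, and we obtain
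\[
K*q^\delta=(Q+\delta Q_1)^\delta+\OO(\delta^2),\qquad Q_1=2D_y^{-3}D_Xq=-2\,\partial_y^{-1}\partial_XQ,
\]
where $\partial_y^{-1}$ is the mean-zero primitive. Multiply by $q^\delta$ and apply \eqref{eq.mean} to $qQ\in W^{2,\infty}$ and to $qQ_1\in W^{1,\infty}$:
\[
\rho*\big(q^\delta\,(K*q^\delta)\big)=\big(\overline{qQ}+\delta\,\overline{qQ_1}\big)(\delta\,\cdot)+\OO(\delta^2).
\]
Finally, $q=\partial_y^2Q$, so an integration by parts gives $\overline{qQ}=V_0$ and $\overline{qQ_1}=V_1$.
\end{proof}

\subsection{Comparison of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Put $U=\eps^2q^\delta$ and $E=\eps^4+\eps^2\delta^2+\delta^k$. The dilation $x=\eps y$ shows that $\eps^2\lambda_{n,\eps,\alpha}=\mu_n(U)$ and $\eps^2\lambda^\eff_{n,\eps,\alpha}=\mu_n(\eps^4V)$. So \eqref{eq.main} amounts to
\[
|\mu_n(U)-\mu_n(\eps^4V)|\le C\eps^2E .
\]
For $\eps$ bounded below this follows from \eqref{eq.lip}, because $U$ and $V$ are $\OO(1)$. We may therefore assume that Lemma~\ref{lem.u} applies to $U$. It provides $u=1+\eps^2K*q^\delta+\OO(\eps^4)$, and Lemma~\ref{lem.eff} yields
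\[
\rho*(Uu)=\eps^2\rho*q^\delta+\eps^4\rho*\big(q^\delta\,(K*q^\delta)\big)+\OO(\eps^6)=\eps^4V+\OO(\eps^2E).
\]
Since $1/u=1+\OO(\eps^2)$, the potential $W=U-u''/u=\rho*(Uu)/u$ also equals $\eps^4V+\OO(\eps^2E)$. By Lemma~\ref{lem.conj}, in which $\kappa-1=\OO(\eps^2)$, and by \eqref{eq.lip},
\[
|\mu_n(U)-\mu_n(\eps^4V)|\le C\eps^2\Norm W+\Norm{W-\eps^4V}\le C\eps^2E .
\]
This proves \eqref{eq.main}. For \eqref{eq.DR}, take $k=4$ and use $2\eps^2\delta^2\le\eps^4+\delta^4$.
\end{proof}

\appendix
\section{The essential spectrum}\label{sec.ess}

The proof above does not involve the essential spectrum. In \cite{DR}, $q$ is taken to be localized in $X$, so that both operators have essential spectrum $[0,\infty)$. This is Weyl's theorem if $q\to0$ uniformly as $|X|\to\infty$. For completeness, we check that the weaker condition $V_0(X)\to0$ is enough.

By the Cauchy--Schwarz inequality $|V_1|\le C|V_0|^{1/2}$, so the potential of $\Op^\eff$ tends to $0$ at infinity. As for $\Op$, we have $\partial_yQ(X,\cdot)\to0$ in $L^2(\T)$, so the bounded family $q(X,\cdot)=\partial_y^2Q(X,\cdot)$ tends to $0$ weakly-$*$ in $L^\infty(0,1)$. The same holds for $q^\delta(j+y)=q(\delta j+\delta y,y)$ as the integer $j$ tends to $\pm\infty$: since $q$ is Lipschitz in $X$, one can freeze the first variable on short subintervals of $(0,1)$. The set $\{|f|^2:\Norm f_{H^1(0,1)}\le1\}$ is relatively compact in $L^1(0,1)$, and hence
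\[
\Big|\int_j^{j+1}q^\delta|f|^2\Big|\le c_j\Norm f_{H^1(j,j+1)}^2,\qquad c_j\to0\ \text{ as }|j|\to\infty .
\]
Summing over large $|j|$ and using Rellich's theorem on the remaining bounded interval, we see that the form $\int q^\delta|f|^2$ is compact on $H^1(\R)$. By Weyl's theorem \cite[Section~XIII.4]{RS}, such a perturbation leaves the essential spectrum of $D_y^2$ unchanged.

\end{document}
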